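\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\jp}{\langle p\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dT}{\partial_T}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Stability of the Milne model with Vlasov matter]{A short proof of the stability of the Milne model with Vlasov matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

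\begin{abstract}
We give a short proof of the theorem of Andersson and Fajman that every 3+1-dimensional Milne model is future asymptotically stable for the massive Einstein--Vlasov system. The regularity, the gauge and the decay rates are those of the original theorem. We write the Vlasov equation in Hamiltonian form, so that no time derivatives of lapse or shift occur, and use a momentum weight that absorbs the effect of free streaming. A single Gronwall inequality then closes the argument, with a smallness threshold that is independent of the momentum support.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Milne model and its stability}
Let $(M,\ga)$ be a closed Riemannian 3-manifold with $\Ric[\ga]=-2\ga$. In three dimensions this forces the sectional curvature to be $-1$. The Lorentz cone
\begin{equation}\label{milne}
\big((0,\infty)\times M,\;-dt^2+t^2\ga\big)
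\end{equation}
is then a flat, linearly expanding spacetime, called a \emph{Milne model}. Andersson and Moncrief proved that it is future stable in vacuum \cite{AM04,AM11}. Andersson and Fajman extended this to collisionless matter \cite{AF20}. Our purpose is to give a simpler proof of the latter result.

\subsection{Earlier work on the Einstein--Vlasov system}
The unknowns are a Lorentzian metric $\bar g$ and a function $f\ge0$ on the future unit mass shell $\mathcal P$. They satisfy
\begin{equation}\label{EV}
\bar R_{\mu\nu}-\tfrac12\bar R\,\bar g_{\mu\nu}=\bar T_{\mu\nu}:=\int_{\mathcal P_x}f\,p_\mu p_\nu\,d\mu_{\mathcal P_x},
\end{equation}
and $f$ is constant along the geodesic flow. Local existence is due to Choquet-Bruhat \cite{CB71}. Without symmetry assumptions, stability is known under accelerated expansion \cite{Ri13} and for Minkowski space \cite{FJS21,LT20}.

For the Milne model we know of two proofs. One is that of \cite{AF20}. The other is its extension to charged particles by Barzegar and Fajman \cite{BF20}, which follows the same scheme. Both use the constant mean curvature, spatially harmonic (CMCSH) gauge of \cite{AM03}. Related results cover Klein--Gordon fields \cite{Wa18} and dust \cite{FOW21}. Wang and Yuan \cite{WY23} treat the open Milne spacetime in Gaussian coordinates, where the lapse causes no borderline terms. We keep the CMCSH gauge because the decay rates of \cite{AF20} are statements in that gauge.

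\subsection{Main theorem and method}
Let $\tau$ be the mean curvature, and put $t=e^T=-3/\tau$. We use a rescaled metric $g$, shear $\Si$, lapse $N$ and shift $X$, which equal $(\ga,0,1,0)$ on \eqref{milne}.

\subsubsection{The borderline coupling}
Matter perturbs the lapse at order $t^{-1}$. The resulting force $t\,dN$ on the particles does not decay, so the Sobolev norms of $f$ may grow like a small power of $t$. This growth must not be fed back into the force. The key idea of \cite{AF20} is to bound the density by a conservation law, one derivative below top order. We keep this idea. We apply it to the number of particles instead of their energy, so that it reduces to an integration in time.

\subsubsection{The simplifications}
The rest of the argument changes in three ways.

First, we regard $f$ as a function on $T^*M$. The Vlasov equation is then Hamiltonian, and its coefficients contain only spatial derivatives of $(g,N,X)$. This removes the elliptic estimates for $\dT N$ and $\dT X$, together with the evolution equations for current and pressure on which they rest. The flow preserves volume, and we commute only with derivatives of the fixed metric $\ga$. The Sasaki connection of $g$ and its time derivative never appear.

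Second, free streaming on a hyperbolic manifold amplifies each derivative of $f$ at a rate comparable to the speed of the particle. We absorb this by a power of $1+10\jp/t$, where $\jp=\sqrt{1+|p|^2}$. This weight decreases at a comparable rate, and the size of the momentum support drops out of the bootstrap argument.

Third, $t(g-\ga)$ satisfies an undamped wave equation whose spatial operator is nonnegative by a Bochner identity. The ordinary wave energy therefore suffices. It replaces the corrected energies of \cite{AM11,AF20} and the case distinction according to the lowest eigenvalue of the Einstein operator.

These tools have precedents. The Hamiltonian form of the Vlasov equation is classical, and Fajman and Urban \cite{FU24} work on the cotangent bundle in their study of Big Bang formation. The Bochner identity goes back to Koiso \cite{Ko78} and underlies the eigenvalue bound of \cite{Kr15} used in \cite{AF20}. Our weight is in the spirit of Alinhac's ghost weight \cite{Al01}. Commutators for Vlasov fields on hyperbolic space are studied in \cite{VV23}.

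\subsubsection*{Main theorem}
We place the initial slice at $t=1$, where \eqref{milne} induces the data $(\ga,-\ga,0)$.

\begin{thm}\label{main}
For every $(M,\ga)$ as above and every $\delta>0$ there is an $\eps_0>0$ with the following property. Let $(g_0,k_0,f_0)$ be initial data for the Einstein--Vlasov system, not necessarily of constant mean curvature. Assume that $f_0$ is supported in $\{|p|\le P\}$ for some $P<\infty$ and that
\begin{equation}\label{data}
\eps:=\|g_0-\ga\|_{H^6}+\|k_0+\ga\|_{H^5}+\|f_0\|_{5,3}+\|f_0\|_{3,7}\le\eps_0 .
\end{equation}
Then the maximal development is future timelike and null geodesically complete. The future of one of its Cauchy surfaces carries a CMCSH foliation with $\tau\in[-3,0)$, on which
\begin{equation}\label{rates}
\begin{aligned}
\|g-\ga\|_{H^6}+\|\Si\|_{H^5}&\le K\eps\,t^{-1+\delta},&\qquad \|f\|_{5,14}&\le K\eps\,t^{\delta},\\
\|N-1\|_{H^6}+\|X\|_{H^6}&\le K\eps\,t^{-1},&\|\rho\|_{H^4}&\le K\eps .
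\end{aligned}
\end{equation}
The constant $K$ depends only on $(M,\ga)$, $\delta$ and $P$.
\end{thm}

Here $\rho$ is $t^3$ times the energy density. The norm $\|f\|_{n,a}$, defined in \eqref{fnorm}, measures $n$ derivatives of $f$ in $L^2(T^*M)$ with weight $\jp^a$.

\subsection{Remarks}
Theorem \ref{main} contains Theorem 1 of \cite{AF20} with all its decay rates. Appendix B translates between the two statements. The threshold $\eps_0$ does not depend on $P$, as the wording of that theorem requires. (In the first arXiv version of \cite{AF20}, Section 10.3, the radius of the support is among the quantities assumed small.) The constant $K$ has to depend on $P$, since \eqref{data} does not control the higher momentum weights even initially.

Apart from the standard form of the Einstein equations and textbook analysis, we quote only the local Cauchy theory in wave gauge (Theorem \ref{wavegauge}). No estimate of \cite{AF20} or \cite{AM11} is used.

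\subsection{Overview of the paper}
Sections \ref{sec:prelim} and \ref{sec:norms} contain the equations, the norms and the smallness condition. Sections \ref{sec:vlasov} to \ref{sec:geom} estimate, in turn, the distribution function, lapse and shift, the particle density and the geometry. Section \ref{sec:total} combines these estimates, and Section \ref{sec:global} proves Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}
The covariant derivative $D$, the Laplacian $\Delta=D^aD_a$, traces, norms and integrals refer to $\ga$ unless marked otherwise. We write $\|\cdot\|$ for the $L^2$-norm and $A*B$ for a linear combination of contractions of $A\otimes B$.

\subsection{Symmetric tensors on hyperbolic 3-manifolds}
\begin{lem}\label{bochner}
Every symmetric 2-tensor $u\in H^1$ satisfies
\[
q(u):=\|Du\|^2-3\|u\|^2+2\|\tr u\|^2\ge0 .
\]
\end{lem}
\begin{proof}
Integrate by parts twice and commute derivatives, using that the curvature is $-1$. This gives
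\[
\|Du\|^2\ge\int_M D_au_{bc}\,D^bu^{ac}=\|\operatorname{div}u\|^2+3\|u\|^2-\|\tr u\|^2 .\qedhere
\]
\end{proof}

\subsection{Variables and gauge}
With $t=e^T$ and $T\ge0$ we write
\begin{equation}\label{metric}
\bar g=t^2\big(-N^2dT^2+g_{ab}(dx^a+X^adT)(dx^b+X^bdT)\big),\qquad h=g-\ga .
\end{equation}
Let $e_0$ be the future unit normal of the slices and $k=-t(g+\Si)$ their second fundamental form. Let $\nabla$ be the connection of $g$, and put $\Upsilon=\nabla-D$. The CMCSH gauge consists of the conditions $\tr_g\Si=0$ and $g^{ab}\Upsilon^i_{ab}=0$. The rescaled matter quantities are
\[
\rho=t^3\bar T(e_0,e_0),\quad \eta=t^3\overline{\Ric}(e_0,e_0),\quad \jmath_a=-t^3\bar T(e_0,\partial_a),\quad S_{ab}=t\bar R_{ab}.
\]
In this gauge the Einstein equations give (see Appendix A)
\begin{align}
(\dT-\cL_X)g&=2N\Si+2(N-1)g,\label{evg}\\
(\dT-\cL_X)\Si&=-(1+N)\Si-N(\Ric[g]+2g)+\nabla^2N\label{evS}\\
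&\quad-(N-1)g+2N\Si g^{-1}\Si+t^{-1}NS,\notag\\
(3-g^{ab}D_aD_b)(N-1)&=-N\big(|\Si|_g^2+t^{-1}\eta\big),\label{lapse}\\
L_gX^i&=\nabla^iN-2\Si^{ia}\nabla_aN+2N\Si^{ab}\Upsilon^i_{ab}+2t^{-2}N\jmath^i .\label{shift}
\end{align}
Indices in \eqref{shift} are raised with $g$, and
\[
L_gX^i=g^{ab}\big(D_aD_bX^i-\ga_{ab}X^i+\delta^i_a\ga_{bc}X^c\big),\qquad L_\ga=\Delta-2 .
\]
We collect the perturbation in
\[
\Psi=\big(h,\,Dh,\,\Si,\,N-1,\,DN,\,D^2N,\,X,\,DX,\,D^2X,\,t^{-1}\eta,\,t^{-1}S,\,t^{-2}\jmath\big).
\]
The symbol $O(\Psi^2)$ stands for a fixed smooth function of $\Psi$ that vanishes to second order at $\Psi=0$. The harmonic condition gives
\begin{equation}\label{ricci}
\Ric[g]+2g=-\tfrac12g^{ab}D_aD_bh-h+(\tr h)\ga+O(\Psi^2).
\end{equation}

\subsection{Vlasov matter}
We parametrize the mass shell by the covariant spatial momentum $p\in T^*M$. The mass shell relation for \eqref{metric} reads $-p_T=H$, where
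\begin{equation}\label{ham}
H=NE-X^ap_a,\qquad E=\sqrt{t^2+g^{ab}p_ap_b}.
\end{equation}
Geodesics parametrized by $T$ are the trajectories of the Hamiltonian $H$, and their proper time $s$ satisfies $ds/dT=t^2N/E$.

Write $\partial^a=\partial/\partial p_a$. We extend $D$ to tensors depending on $(x,p)$ as the horizontal covariant derivative. On functions, $D_a=\partial_{x^a}+\Gamma[\ga]^c_{ab}\,p_c\,\partial^b$. Then $Dp=0$, and $D$ commutes with $\partial^a$ and with integration over the fibres. Since $D$ is torsion-free, the Vlasov equation is
\begin{equation}\label{vlasov}
\cV f=0,\qquad \cV=\dT+(\partial^aH)D_a-(D_aH)\partial^a .
\end{equation}
Let $dp$ be the Lebesgue measure of $\ga$ on the fibres. Then $dp\,d\mu_\ga$ is the Liouville measure, and for functions $\phi$
\begin{equation}\label{liouville}
\frac d{dT}\int_{T^*M}\phi=\int_{T^*M}\cV\phi .
\end{equation}

\subsection{The energy-momentum tensor}
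Put $\theta=(\det\ga/\det g)^{1/2}$. The measure on the mass shell is $\theta\,dp/(t^2E)$, and $p(e_0)=-E/t$. Hence
\begin{equation}\label{matter}
(\rho,\ \eta,\ \jmath_a,\ S_{ab})=\theta\int f\,\Big(\frac Et,\ \ \frac Et-\frac t{2E},\ \ p_a,\ \ \frac{p_ap_b}{tE}+\frac{t\,g_{ab}}{2E}\Big)\,dp .
\end{equation}
In terms of the \emph{particle density} $\nu=\int f\,dp$ we have
\begin{equation}\label{split}
\begin{aligned}
\rho&=\theta\nu+t^{-1}\theta\int f\,(E-t)\,dp,\\
\eta&=\tfrac12\theta\nu+t^{-1}\theta\int f\,(E-t)\Big(1+\frac t{2E}\Big)\,dp .
\end{aligned}
\end{equation}

\section{Norms and smallness}\label{sec:norms}

\subsection{Constants and solutions}
Since $\delta$ is arbitrary, we may assume $\delta\le\frac18$ and prove \eqref{rates} with $2\delta$ in place of $\delta$. Constants $C$, and those implied by $\lesssim$ and $\simeq$, depend only on $(M,\ga)$ and $\delta$.

A \emph{solution} is a solution of the Einstein--Vlasov system in CMCSH gauge for which $(g,\Si,f)$ is bounded in $H^6\times H^5\times H^5$, with bounded momentum support, on compact time intervals. By elliptic regularity $N$ and $X$ then lie in $H^7$. Differential inequalities are meant in integrated form. At top order they are justified by Friedrichs mollification in the usual way.

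\subsection{Norms}
Let $Z=(D,\jp\partial_p)$. For a weight $w=w(t,|p|)$ put
\begin{equation}\label{fnorm}
\|f\|_{n,w}=\sum_{j\le n}\|wZ^jf\|_{L^2(T^*M)},\qquad \|f\|_{n,a}=\|f\|_{n,\jp^a}.
\end{equation}
We work at two levels of regularity, and \emph{$\ell$ always denotes $3$ or $5$}. The level $\ell=3$ carries the bootstrap argument, and the level $\ell=5$ gives \eqref{rates}. With
\[
w_3=\jp^3\big(1+10\jp/t\big)^4,\qquad w_5=\jp^{14}\big(1+10\jp/t\big)^6
\]
we define
\[
\cG_\ell=t\big(\|h\|_{H^{\ell+1}}+\|\Si\|_{H^\ell}\big),\qquad \cF_\ell=\|f\|_{\ell,w_\ell},\qquad \cN_\ell=\|\nu\|_{H^{\ell-1}} .
\]
All error terms will be bounded by
\[
\cQ_\ell=t^{-3/4}(\cG_\ell+\cF_\ell).
\]

\subsection{Smallness}
A solution is called \emph{small} on a time interval if it satisfies there
\begin{equation}\label{small}
t^{-1/4}(\cG_3+\cF_3)+\cN_3\le\eps_1 .
\end{equation}
The number $\eps_1>0$ will be decreased finitely many times. No constant depends on it.

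\subsection{Product estimates}
On $M$ we use the Gagliardo--Nirenberg inequalities and their consequences, the Moser estimates \cite[Ch.~13, \S3]{Ta11}:
\begin{equation}\label{moser}
\begin{aligned}
\|AB\|_{H^n}&\lesssim\|A\|_{L^\infty}\|B\|_{H^n}+\|A\|_{H^n}\|B\|_{L^\infty},\\
\|D^n(AB)-AD^nB\|&\lesssim\|DA\|_{L^\infty}\|B\|_{H^{n-1}}+\|DA\|_{H^{n-1}}\|B\|_{L^\infty},\\
\|O(\Psi^2)\|_{H^n}&\lesssim\|\Psi\|_{L^\infty}\|\Psi\|_{H^n}\qquad\text{if }|\Psi|\le\tfrac12 .
\end{aligned}
\end{equation}
On $T^*M$ we need one further estimate. For a tensor field $\Phi$ on $M$, let $[\Phi]_i$ be the sum of all products $|D^{i_1}\Phi|\cdots|D^{i_r}\Phi|$ with $1\le r\le i+1$ and $i_1+\dots+i_r\le i$.

\begin{lem}\label{product}
Let $\|\Phi\|_{H^4}\le1$, $i\le\ell+1$, $j\le\ell$ and $i+j\le\ell+2$. Then
\[
\big\|[\Phi]_i\,wZ^jf\big\|_{L^2(T^*M)}\lesssim\|\Phi\|_{H^4}\|f\|_{\ell,w}+\|\Phi\|_{H^{\ell+1}}\|f\|_{3,w}.
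\]
\end{lem}
\begin{proof}
Let $\phi_j(x)$ be the $L^2$-norm of $wZ^jf$ over $T_x^*M$. As $Dw=0$, we have $|D\phi_j|\le\phi_{j+1}$. The embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ therefore give
\[
\|\phi_j\|_{L^4}\lesssim\|f\|_{j+1,w},\qquad\|\phi_j\|_{L^\infty}\lesssim\|f\|_{j+2,w}.
\]
By the Gagliardo--Nirenberg inequalities, the norms of $[\Phi]_i$ in $L^2$, $L^4$ and $L^\infty$ are bounded by those of $\Phi$ in $H^i$, $H^{i+1}$ and $H^{i+2}$, respectively.

Now apply H\"older's inequality to $[\Phi]_i\,\phi_j$. Use the exponents $(\infty,2)$ if $i\le2$, $(4,4)$ if $i=3$, and $(2,\infty)$ if $i=4$. Each of these cases gives the first term. If $i=5$ or $i=6$, then $\ell=5$, and the exponents $(4,4)$ or $(2,\infty)$, respectively, give the second term.
\end{proof}

\subsection{Symbols}
A \emph{symbol of order $r$} is a tensor $m(t,\Phi,p)$ whose components are given in every $\ga$-orthonormal frame by the same smooth function, with
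\[
|\partial_\Phi^i\partial_p^jm|\le C_{ij}\jp^{r-j}\qquad\text{for } t\ge1,\ |\Phi|\le\tfrac12 .
\]
If $\Phi=\Phi(x)$ is a tensor field, the chain rule gives
\begin{equation}\label{chain}
|Z^nm|\lesssim(1+[\Phi]_n)\jp^r .
\end{equation}
The term $1$ can be dropped if $m$ vanishes at $\Phi=0$.

The function $E$ is smooth and homogeneous of degree one in $(t,p)$, and $E\gtrsim\jp$. Hence $t/E$ and $p/E$ are symbols of order zero in $(t,h,p)$. Since $E-t=|p|_g^2/(E+t)$, both $E-t$ and $E/t$ are symbols of order one.

\section{$L^2$-estimates for the distribution function}\label{sec:vlasov}
In this section and the following four,
\[
\Phi=\big(h,\ t(N-1),\ X\big).
\]

\begin{prop}\label{prop-vlasov}
Let $w=w_5$, or let $w=w_3$ and $\ell=3$. There is a norm $\cE_{\ell,w}\simeq\|f\|_{\ell,w}$ such that, as long as $\|\Phi\|_{H^4}$ is sufficiently small,
\[
\dT\cE_{\ell,w}\lesssim\|\Phi\|_{H^4}\|f\|_{\ell,w}+\|\Phi\|_{H^{\ell+1}}\|f\|_{3,w}.
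\]
\end{prop}

\begin{proof}
Put $E_0=\sqrt{t^2+|p|^2}$, $\beta=p/E_0$ and $\sigma=\jp/E_0$. We split $H=E_0+H_1$ and correspondingly
\[
\cV=\cV_0+b\cdot Z,\qquad \cV_0=\dT+\beta^aD_a,\qquad b=\big(\partial_pH_1,\,-\jp^{-1}DH_1\big).
\]

\emph{The perturbation.} The function
\[
H_1=(E-t)-(E_0-t)+t(N-1)\,\frac Et-X^ap_a
\]
is a symbol of order one that vanishes at $\Phi=0$. By \eqref{chain}, $|Z^ib|\lesssim[\Phi]_{i+1}$.

Because the curvature is $-1$, a tensor $\phi(x,p)$ satisfies
\[
[D_a,D_c]\phi=(p_c\partial_a-p_a\partial_c)\phi+\operatorname{Riem}[\ga]*\phi ,\qquad \partial_a:=\ga_{ac}\partial^c .
\]
So the commutator of two components of $Z$, applied to $\phi$, is a combination of $Z\phi$ and $\phi$. Its coefficients are symbols of order zero that do not depend on $\Phi$. The Leibniz rule gives
\begin{equation}\label{comm1}
\big|[b\cdot Z,Z^n]f\big|\lesssim\sum[\Phi]_i\,|Z^jf|,
\end{equation}
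where the sum runs over $i\le n+1$, $j\le n$ and $i+j\le n+2$.

\emph{Free streaming.} The same curvature identity, together with $D\beta=0$ and $\partial_p\beta=E_0^{-1}(I-\beta\otimes\beta)$, yields $[\cV_0,Z]\phi=BZ\phi+\beta*\phi$. Here the matrix
\[
B=-\frac1{E_0}\begin{pmatrix}0&\jp^{-1}(|p|^2I-p\otimes p)\\ \jp(I-\beta\otimes\beta)&0\end{pmatrix}
\]
acts on the index of $Z$. Both blocks, and hence $B$ itself, have operator norm at most $\sigma$. Moreover $|Z^iB|+|Z^i\beta|\lesssim\sigma$ for all $i\le 5$. Commuting $\cV_0$ through $n$ factors $Z$, we find
\begin{equation}\label{comm2}
\big|[\cV_0,Z^n]f\big|\le n\sigma|Z^nf|+C\sigma\sum_{j<n}|Z^jf| .
\end{equation}

\emph{The weight.} We have $w=\jp^a(1+10\jp/t)^\mu$ with $\mu\ge\ell+1$. Since $t+10\jp\le11E_0$ and $\ell\le5$,
\begin{equation}\label{weight}
\frac{\cV_0w}{w}=-\frac{10\mu\jp}{t+10\jp}\le-\frac{10}{11}(\ell+1)\sigma\le-\Big(\ell+\frac5{11}\Big)\sigma .
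\end{equation}
Also $|b\cdot Zw|\lesssim\|\Phi\|_{H^4}w$.

\emph{The energy.} For $0<\lambda\le1$ put
\[
e=\sum_{n\le\ell}\lambda^{2n}|Z^nf|^2,\qquad\cE_{\ell,w}^2=\int_{T^*M}w^2e .
\]
Then $\sum_{j<n\le\ell}\lambda^{2n}|Z^nf||Z^jf|\le C\lambda e$. We apply \eqref{liouville} to $w^2e$ and use $\cV Z^nf=[\cV,Z^n]f$. The bounds \eqref{comm1}--\eqref{weight} and Lemma \ref{product} give
\begin{align*}
\tfrac12\dT\cE_{\ell,w}^2&\le\Big(C\lambda-\frac5{11}\Big)\int_{T^*M}\sigma w^2e\\
&\quad+C_\lambda\,\cE_{\ell,w}\big(\|\Phi\|_{H^4}\|f\|_{\ell,w}+\|\Phi\|_{H^{\ell+1}}\|f\|_{3,w}\big).
\end{align*}
It remains to fix $\lambda$ so that $C\lambda\le5/11$.
\end{proof}

\begin{rem}\label{finite}
The proof uses neither the gauge nor the Einstein equations. On $|T|\le1$ one can use the bound $\sigma\lesssim1$ instead of \eqref{weight}. So for any metric \eqref{metric} with $\Phi$ small in $H^6$ on this interval, $\|f(T)\|_{\ell,a}\le C_a\|f(0)\|_{\ell,a}$ for every $a$.
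\end{rem}

\subsection{Estimating the matter quantities}
A \emph{moment} is an integral $\cM=\int f\,m(t,h,p)\,dp$ in which $m$ is a symbol of order one. The quantities $\nu$, $\rho$, $\eta$, $\jmath$ and $S$ are moments. So are the coefficients of $t^{-1}$ in \eqref{split}.

\begin{lem}\label{moments}
For a small solution, every moment satisfies $\|\cM\|_{H^\ell}\lesssim\cF_\ell+\cQ_\ell$.
\end{lem}
\begin{proof}
Differentiate under the integral and use \eqref{chain}. Since $\jp^{-2}\in L^2(\mathbb R^3)$, the Cauchy--Schwarz inequality gives
\[
|D^n\cM|\lesssim\sum_{j\le n}(1+[h]_{n-j})\,\big\|\jp^3Z^jf\big\|_{L^2(T_x^*M)} .
\]
By Lemma \ref{product}, $\|\cM\|_{H^\ell}\lesssim\cF_\ell+\|h\|_{H^{\ell+1}}\cF_3$. By \eqref{small}, the last term is at most $t^{-1}\cG_\ell\cdot\eps_1t^{1/4}\le\cQ_\ell$.
\end{proof}

\section{Elliptic estimates}\label{sec:ell}

\begin{prop}\label{prop-ell}
A small solution satisfies $\|\Psi\|_{H^3}\lesssim\eps_1t^{-3/4}$ and $t\|O(\Psi^2)\|_{H^\ell}\lesssim\cQ_\ell$. Moreover,
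\begin{align}
t\|(N-1,X)\|_{H^{\ell+2}}&\lesssim\cF_\ell+\cQ_\ell,\label{ell1}\\
t\|(N-1,X)\|_{H^{\ell+1}}+\|\rho\|_{H^{\ell-1}}&\lesssim\cN_\ell+\cQ_\ell.\label{ell2}
\end{align}
In particular, $\|\Phi\|_{H^{\ell+1}}\lesssim\cN_\ell+\cQ_\ell$ and $\|\Phi\|_{H^4}\lesssim\eps_1$.
\end{prop}

\begin{proof}
The operators $3-\Delta$ and $\Delta-2$ are isomorphisms $H^{n+2}\to H^n$. By \eqref{small} and Lemma \ref{moments}, the fields $h$, $Dh$, $\Si$, $t^{-1}\eta$, $t^{-1}S$ and $t^{-2}\jmath$ are $O(\eps_1t^{-3/4})$ in $H^3$.

Equation \eqref{lapse} is linear in $N-1$. Its operator differs from $3-\Delta$ by $O(\eps_1)$ as a map $H^5\to H^3$, and its source is $O(\eps_1t^{-3/4})$ in $H^3$. Hence $\|N-1\|_{H^5}\lesssim\eps_1t^{-3/4}$. The same argument applied to \eqref{shift} gives this bound for $X$. This proves the first claim, and \eqref{moser} yields
\[
\|O(\Psi^2)\|_{H^\ell}\lesssim\eps_1t^{-3/4}\|\Psi\|_{H^\ell}.
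\]

Next we write \eqref{lapse} and \eqref{shift} as
\begin{equation}\label{linell}
(3-\Delta)(N-1)=-t^{-1}\eta+O(\Psi^2),\qquad(\Delta-2)X=DN+2t^{-2}\jmath+O(\Psi^2).
\end{equation}
With Lemma \ref{moments} we obtain
\begin{align*}
t\|(N-1,X)\|_{H^{\ell+2}}&\lesssim\cF_\ell+\cQ_\ell+\eps_1t^{-3/4}\cdot t\|\Psi\|_{H^\ell},\\
t\|\Psi\|_{H^\ell}&\lesssim\cG_\ell+\cF_\ell+t\|(N-1,X)\|_{H^{\ell+2}} .
\end{align*}
For small $\eps_1$ it follows that $t\|\Psi\|_{H^\ell}\lesssim\cG_\ell+\cF_\ell$. This proves the second claim and \eqref{ell1}.

Finally, $\|\nu\|_{L^\infty}\lesssim\cN_3\le\eps_1$. So \eqref{split}, \eqref{moser} and Lemma \ref{moments} give
\[
\|\rho\|_{H^{\ell-1}}+\|\eta\|_{H^{\ell-1}}\lesssim\cN_\ell+\|h\|_{H^{\ell-1}}+t^{-1}(\cF_\ell+\cQ_\ell)\lesssim\cN_\ell+\cQ_\ell .
\]
Using \eqref{linell} in $H^{\ell-1}$, first for $N$ and then for $X$, we obtain \eqref{ell2}.
\end{proof}

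\section{An estimate from the conservation of particles}\label{sec:number}

\begin{prop}\label{prop-number}
A small solution satisfies $\dT\cN_\ell\lesssim\cQ_\ell$.
\end{prop}
\begin{proof}
Write \eqref{vlasov} as $\dT f+D_a(f\,\partial^aH)-\partial^a(f\,D_aH)=0$ and integrate in $p$. The result is
\[
\dT\nu=D_a\big(\nu X^a-t^{-1}N\cM^a\big),\qquad\cM^a=\int f\,\frac tE\,g^{ab}p_b\,dp .
\]
Both $\nu$ and $\cM^a$ are moments. By Lemma \ref{moments} and \eqref{ell1}, the fields $\nu$, $\cM^a$, $tX$ and $t(N-1)$ are $O(\cF_\ell+\cQ_\ell)$ in $H^\ell$. In particular they are $O(t^{1/4})$ in $L^\infty$. By \eqref{moser}, the vector field in parentheses is $O(\cQ_\ell)$ in $H^\ell$. Hence $\|\dT\nu\|_{H^{\ell-1}}\lesssim\cQ_\ell$.
\end{proof}

\section{Energy estimate for the geometry}\label{sec:geom}

\subsection{The wave equation}
Put $u=th$ and $v=t(h+2\Si)$, so that $\|u\|_{H^{\ell+1}}+\|v\|_{H^\ell}\simeq\cG_\ell$. Equations \eqref{evg}, \eqref{evS} and \eqref{ricci} become
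\begin{equation}\label{wave}
\begin{aligned}
(\dT-D_X)u&=Nv+r_1,\\
(\dT-D_X)v&=Ng^{ab}D_aD_bu+3u-2(\tr u)\ga+r_2 .
\end{aligned}
\end{equation}
Here $r_1=t(N-1)(2g-h)+t\,g*DX$. The term $r_2$ is the sum of $t\,O(\Psi^2)$ and a linear expression in $t(N-1)$, $tD^2N$, $tDX$ and $S$. For a small solution, \eqref{moser}, Lemma \ref{moments} and Proposition \ref{prop-ell} give
\begin{equation}\label{sources}
\|r_1\|_{H^{\ell+1}}+\|r_2\|_{H^\ell}\lesssim\cF_\ell+\cQ_\ell .
\end{equation}
They also show that each of the coefficients $c=N-1$, $X$, $Ng^{-1}-\ga^{-1}$ satisfies
\begin{equation}\label{coeff}
\|c\|_{C^1}\lesssim t^{-3/4},\qquad\|c\|_{H^{\ell+1}}\lesssim t^{-1}(\cG_\ell+\cF_\ell).
\end{equation}
In addition $\|g-\ga\|_{C^1}+\|\dT g\|_{L^\infty}\lesssim t^{-3/4}$ and $\|u\|_{C^2}+\|v\|_{C^1}\lesssim t^{1/4}$.

\subsection{Energy}
\begin{prop}\label{prop-geom}
For a small solution there is an energy $\cW_\ell\simeq\cG_\ell$ with
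\[
\dT\cW_\ell\le\delta\,\cW_\ell+C(\cF_\ell+\cQ_\ell).
\]
\end{prop}

\begin{proof}
\emph{Lowest order.} Put $e_0^2=\|v\|^2+q(u)+\delta^2\|u\|^2$. By Lemma \ref{bochner},
\[
e_0^2\ge\|v\|^2+\delta^2\|u\|^2,\qquad e_0\simeq\|u\|_{H^1}+\|v\| .
\]
By \eqref{sources} and \eqref{coeff}, the system \eqref{wave} agrees with
\[
\dT u=v,\qquad\dT v=\Delta u+3u-2(\tr u)\ga
\]
up to errors of size $O(\cF_\ell+\cQ_\ell)$ in $H^1\times L^2$. The latter system conserves $\|v\|^2+q(u)$, and $\delta^2\|u\|\|v\|\le\frac\delta2e_0^2$. Therefore
\begin{equation}\label{low}
\dT e_0\le\tfrac\delta2e_0+C(\cF_\ell+\cQ_\ell).
\end{equation}

\emph{Top order.} Put $U=D^\ell u$ and $V=D^\ell v$. Apply $D^{\ell+1}$ to the first equation of \eqref{wave} and $D^\ell$ to the second. By \eqref{moser} and \eqref{coeff}, each commutator with a coefficient $c$ is bounded in $L^2$ by
\[
C\big(t^{-3/4}\cG_\ell+t^{-1}(\cG_\ell+\cF_\ell)\,t^{1/4}\big)\lesssim\cQ_\ell .
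\]
Reordering covariant derivatives produces curvature terms of size $O(\|u\|_{H^\ell}+\cQ_\ell)$. The terms $3u-2(\tr u)\ga$ contribute $O(\|u\|_{H^\ell})$. Thus
\[
(\dT-D_X)D_aU=ND_aV+r_3,\qquad(\dT-D_X)V=Ng^{ab}D_aD_bU+r_4,
\]
with $\|r_3\|+\|r_4\|\lesssim\|u\|_{H^\ell}+\cF_\ell+\cQ_\ell$.

Now differentiate
\[
e_\ell^2=\int_M|V|^2+g^{ab}\langle D_aU,D_bU\rangle
\]
in time and integrate by parts. The principal terms cancel. Besides $r_3$ and $r_4$, there remain quadratic terms in $(DU,V)$ with coefficients $\dT g$, $D_Xg$, $DX$ and $D(Ng^{-1})$. These coefficients are all $O(t^{-3/4})$. Hence
\[
\dT e_\ell\le C\big(\|u\|_{H^\ell}+\cF_\ell+\cQ_\ell\big).
\]
Interpolating $\|u\|_{H^\ell}$ between $\|D^{\ell+1}u\|$ and $\|u\|$, we find a constant $C_1$ such that
\begin{equation}\label{top}
\dT e_\ell\le\tfrac\delta2e_\ell+C_1e_0+C(\cF_\ell+\cQ_\ell).
\end{equation}
By \eqref{low} and \eqref{top}, $\cW_\ell=e_0+\frac\delta{2C_1}e_\ell$ has the stated properties.
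\end{proof}

\section{Total energy estimate}\label{sec:total}

\begin{prop}\label{prop-total}
Let $\eps_1$ be sufficiently small, and let a solution be small on $[0,T_1)$. Denote by $A_\ell$ the value of $\|f\|_{3,w_\ell}$ at $T=0$. Then on $[0,T_1)$
\[
t^{-2\delta}(\cG_\ell+\cF_\ell)+\cN_\ell\le Ce^{CA_\ell}\,(\cG_\ell+\cF_\ell)\big|_{T=0}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop-ell}, $\|\Phi\|_{H^4}\lesssim\eps_1$. Proposition \ref{prop-vlasov} with three derivatives gives $\dT\cE_{3,w_\ell}\le C\eps_1\cE_{3,w_\ell}$. For $C\eps_1\le\delta$ it follows that $\|f\|_{3,w_\ell}\lesssim A_\ell t^\delta$.

We insert this into Proposition \ref{prop-vlasov} with $\ell$ derivatives and write $\cE_\ell=\cE_{\ell,w_\ell}\simeq\cF_\ell$. Together with Propositions \ref{prop-ell}, \ref{prop-number} and \ref{prop-geom} we obtain
\begin{align*}
\dT\cE_\ell&\le\delta\,\cE_\ell+CA_\ell t^\delta(\cN_\ell+\cQ_\ell),\\
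\dT\cW_\ell&\le\delta\,\cW_\ell+C_2\cE_\ell+C\cQ_\ell,\\
\dT\cN_\ell&\le C\cQ_\ell .
\end{align*}
Define the total energy by
\[
\mathbf E_\ell=t^{-2\delta}\Big(\cE_\ell+\frac\delta{C_2}\cW_\ell\Big)+\cN_\ell .
\]
The derivative of $t^{-2\delta}$ absorbs the terms $\delta\cE_\ell$, $\delta\cW_\ell$ and $C_2\cE_\ell$. Since $\delta\le\frac18$, we also have $\cQ_\ell\lesssim t^{-1/2}\mathbf E_\ell$. Therefore
\[
\dT\mathbf E_\ell\le C(1+A_\ell)\,e^{-\delta T}\,\mathbf E_\ell .
\]
The coefficient is integrable on $[0,\infty)$, and $\cN_\ell\lesssim\cF_\ell$. Gronwall's lemma concludes the proof.
\end{proof}

\section{Global existence and completeness}\label{sec:global}

\subsection{Local theory}
We quote local existence and Cauchy stability in wave gauge, with time coordinate $x^0$. See \cite{CB71} and \cite[Corollaries 20.7 and 24.10]{Ri13}, and \cite[Section 3.3]{FU24} for the passage from smooth to Sobolev data.

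\begin{thm}\label{wavegauge}
Initial data $(g_0,k_0,f_0)\in H^6\times H^5\times H^5$ with $f_0$ compactly supported have a geometrically unique development on some slab $[-a,a]\times M$. In wave gauge it satisfies $\partial_0^j\bar g\in C^0H^{6-j}$ and $\partial_0^jf\in C^0H^{5-j}$, and its momentum support is bounded.

Suppose that $\eps'=\|g_0-\ga\|_{H^6}+\|k_0+\ga\|_{H^5}+\|f_0\|_{5,3}$ is sufficiently small. Take the wave gauge relative to the metric $\bar\ga$ of \eqref{milne}, with $x^0=\ln t$. Then one can choose $a=1$, and $\|\partial_0^j(\bar g-\bar\ga)\|_{H^{6-j}}\lesssim\eps'$ for $j\le6$.
\end{thm}

The bound by $\eps'$ is the usual energy inequality for $\bar g-\bar\ga$. Its matter source is a moment, which is controlled by $\|f\|_{5,3}$ and hence by Remark \ref{finite}.

\subsection{Passing to CMCSH gauge}
We change gauge by the implicit function theorem, following \cite{FK20} and \cite[Section 14]{RS18}. A direct local theory in CMCSH gauge is developed in \cite{Fa16}.

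We first record how our norms behave under a change of the momentum variable. Let $\chi(x,p)=(x,p+m)$, where $m$ is a symbol of order one that vanishes at $\Phi=0$, and where $\Phi$ is any tensor field that is small in $H^4$. Then $\chi$ is uniformly bi-Lipschitz on the fibres, and its inverse has the same form. The chain rule bounds $|Z^n(f\circ\chi)|$ by terms $(1+[\Phi]_i)\,|Z^jf|\circ\chi$ with $i,j\le n$ and $i+j\le n+1$. Lemma \ref{product} gives
\begin{equation}\label{subst}
\|f\circ\chi\|_{\ell,a}\le C_a\big(1+\|\Phi\|_{H^{\ell+1}}\big)\|f\|_{\ell,a}.
\end{equation}

\begin{lem}\label{gauge}
\textup{(a)} Let $\eps_0$ be small. The development of data satisfying \eqref{data} contains a Cauchy surface with $\tau=-3$ that admits spatially harmonic coordinates. The induced data satisfy the hypotheses of Theorem \ref{main} with $C\eps$ and $C(1+P)$ in place of $\eps$ and $P$.

\textup{(b)} Consider CMCSH data at a time $T_0\ge0$ that lie in $H^6\times H^5\times H^5$, have compact momentum support and satisfy \eqref{small}. They launch a unique solution on some interval $[T_0,T_0+a')$.
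\end{lem}

\begin{proof}
We work in the development given by Theorem \ref{wavegauge}. There $\bar g\in C^4$ by Sobolev embedding.

\emph{Restriction to graphs.} A graph $\{x^0=\psi(x)\}$ with $\psi$ small in $C^1$ is uniformly spacelike. Apply the energy inequalities for the reduced Einstein equations and for the Vlasov equation, commuted also with $\partial_0$, to the part of the slab below the graph. They show that the derivatives of $\bar g$ up to order six, and of $f$ up to order five, restrict to $L^2$ functions on the graph, uniformly in $\psi$.

In case (a) the resulting bound for $\bar g-\bar\ga$ is $C\eps$. By Remark \ref{finite}, the same bound holds for five derivatives of $f$ with weight $\jp^3$, and for three derivatives with weight $\jp^7$. Hamilton's equations give $|d\jp/dx^0|\lesssim\jp$, so the momentum support lies in $\{|p|\le C(1+P)\}$.

\emph{Mean curvature.} The mean curvature of the graph is a $C^1$ map of $(\bar g,\psi)\in C^4\times H^4$ into $H^2$. At a CMC slice, its derivative in the normal direction is a positive multiple of the lapse operator $3-\Delta_g+|\Si|_g^2+t^{-1}\eta$, which is invertible.

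In case (a) we apply the implicit function theorem at $(\bar\ga,0)$. It gives a graph with $\tau=-3$ and $\|\psi\|_{H^4}\lesssim\eps$. In case (b) we apply it at $(\bar g,0)$. It gives a unique $C^1$ family of graphs with $\tau=-3e^{-T}$ for $T$ near $T_0$. The lapse of this family solves \eqref{lapse} and is therefore positive, so the graphs form a foliation.

The mean curvature equation is quasilinear elliptic, and its coefficients involve only $\bar g$ and $\partial\bar g$ on the graph. By the first step and elliptic regularity, $\psi$ is bounded in $H^7$, by $C\eps$ in case (a). The momentum induced on the graph is $p-H\,d\psi$, so \eqref{subst} applies. Hence the induced data are bounded in $H^6\times H^5\times H^5$. In case (a) they satisfy the asserted bounds.

\emph{Harmonic coordinates.} Let $g$ be the rescaled metric of the graph and $\phi=\exp_\ga Y$. The tension field of $\phi:(M,g)\to(M,\ga)$ is a smooth map of $(g,Y)\in H^3\times H^4$ into $H^2$. Where the identity is harmonic, its derivative in $Y$ is $L_g$, which is invertible for $g$ near $\ga$.

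The implicit function theorem gives a unique harmonic diffeomorphism $\phi$ near the identity. In case (b) it is $C^1$ in $T$. By elliptic regularity $Y$ is bounded in $H^7$, by $C\eps$ in case (a). Pushing the data forward by $\phi$ enforces $g^{ab}\Upsilon^i_{ab}=0$ and preserves the bounds.
\end{proof}

\subsection{Closing the bootstrap argument}
Fix $\eps_1$ as in Proposition \ref{prop-total}, and start at $T=0$ from the data of Lemma \ref{gauge}(a). At that time $w_3\simeq\jp^7$ and $w_5\simeq\jp^{20}$. Thus
\[
(\cG_3+\cF_3)\big|_{T=0}+A_3\lesssim\eps,\qquad(\cG_5+\cF_5)\big|_{T=0}+A_5\lesssim(1+P)^{17}\eps .
\]
Let $[0,T_+)$ be the maximal interval on which the solution exists and is small. By Lemma \ref{gauge}(b), $T_+>0$ if $\eps_0$ is small. On this interval Proposition \ref{prop-total} gives
\begin{equation}\label{final}
t^{-2\delta}(\cG_3+\cF_3)+\cN_3\le C\eps,\qquad t^{-2\delta}(\cG_5+\cF_5)+\cN_5\le K\eps ,
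\end{equation}
where only $K$ depends on $P$. Choose $\eps_0$ so that $C\eps_0\le\eps_1/2$. Then \eqref{small} holds on $[0,T_+)$ with $\eps_1/2$ in place of $\eps_1$.

Along any trajectory of $H$ we have
\begin{equation}\label{momentum}
\Big|\frac{d\jp}{dT}\Big|\le|DH|\lesssim\|\Phi\|_{C^1}\jp\lesssim\eps_1\jp .
\end{equation}
So the momentum support stays bounded on bounded time intervals.

Suppose that $T_+<\infty$. By \eqref{final}, $(g,\Si,f)$ is bounded in $H^6\times H^5\times H^5$. By the equations it is Lipschitz in $T$ with values in $H^5\times H^4\times H^4$. It therefore has a limit at $T_+$, which satisfies the constraints and the hypotheses of Lemma \ref{gauge}(b). That lemma continues the solution beyond $T_+$. The left side of \eqref{small} is continuous in time, so the continued solution remains small for a while. This contradicts the maximality of $T_+$. Hence $T_+=\infty$.

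\subsection{Decay and asymptotic stability}
The second estimate in \eqref{final} gives
\[
\|g-\ga\|_{H^6}+\|\Si\|_{H^5}\le K\eps\,t^{-1+2\delta},\qquad\|f\|_{5,14}\le K\eps\,t^{2\delta}.
\]
It also gives $\cN_5+\cQ_5\lesssim K\eps$. The bounds for $N$, $X$ and $\rho$ now follow from \eqref{ell2}. This proves \eqref{rates}.

\subsection{Future completeness}
A future-directed causal geodesic is a trajectory of \eqref{ham}, with $E$ replaced by $|p|_g$ in the null case. Estimate \eqref{momentum} holds in both cases, and in the null case it also holds with $|p|$ in place of $\jp$. So the geodesic exists for all large $T$. For small $\eps_1$ it satisfies $\jp=O(t)$, and hence $E=O(t)$. Its affine parameter obeys
\[
\frac{ds}{dT}=\frac{t^2N}{E}\ge c\,e^T
\]
for some $c>0$, so it is unbounded. The region $T\ge0$ is therefore future causally geodesically complete. In particular it is the entire future of the slice $T=0$ in the maximal development. This completes the proof of Theorem \ref{main}.\qed

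\section*{Appendix}

\subsection*{A. The reduced equations}
Put $\partial_\perp=\dT-\cL_X$, $\tilde g=t^2g$ and $\tilde N=tN$. On a CMC foliation the ADM equations \cite{Re08} give
\begin{align*}
\partial_\perp\tilde g&=-2\tilde Nk,\\
\partial_\perp k&=-\nabla^2\tilde N+\tilde N\big(\Ric[g]+\tau k-2k\tilde g^{-1}k-t^{-1}S\big),\\
\dT\tau&=-\Delta_{\tilde g}\tilde N+\tilde N\big(|k|_{\tilde g}^2+t^{-3}\eta\big),\\
\operatorname{div}_{\tilde g}k&=t^{-3}\jmath .
\end{align*}
Insert $k=-t(g+\Si)$ and $\tau=-3/t$, and note that $\Delta_gN=g^{ab}D_aD_bN$ by the harmonic condition. This yields \eqref{evg}--\eqref{lapse} and $\nabla_a\Si^{ai}=-t^{-2}\jmath^i$.

Next apply $\partial_\perp$ to $g^{ab}\Upsilon^i_{ab}=0$. We have $\partial_\perp\Upsilon=\partial_\perp\Gamma[g]+\cL_X\Gamma[\ga]$, where
\[
g^{ab}\partial_\perp\Gamma[g]^i_{ab}=2\nabla_a(N\Si^{ai})-\nabla^iN,\qquad g^{ab}\big(\cL_X\Gamma[\ga]\big)^i_{ab}=L_gX^i .
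\]
Together with \eqref{evg} and the momentum constraint, this is \eqref{shift}.

In harmonic gauge, $\Ric[g]+\frac12g^{ab}D_aD_bh$ is the sum of a smooth function of $h$ and an expression quadratic in $Dh$. The linearization of $\Ric[g]$ in this gauge is one half of the Lichnerowicz operator, which in curvature $-1$ is $h\mapsto-\Delta h-6h+2(\tr h)\ga$. This gives \eqref{ricci}.

\subsection*{B. Comparison with the variables of Andersson and Fajman}
The metrics $\ga$ and $g$ of \cite{AF20} are nine times ours, and the lapse there is three times ours. Shear, shift and $\rho$ differ by constant factors. The scaling $\bar g\mapsto\lambda^2\bar g$, $f\mapsto\lambda^{-2}f(x,p/\lambda)$ preserves \eqref{EV} and moves any initial time to $t=1$.

The momentum variable of \cite{AF20} is a constant multiple of
\[
t^2\frac{dx^a}{ds}=g^{ab}p_b-N^{-1}\frac Et\,(tX^a).
\]
On the initial slice, with zero shift, it is $g_0^{ab}p_b$. Both changes of variable are covered by \eqref{subst}, applied with the field $(h,N-1,tX)$. By \eqref{final} and \eqref{ell2}, this field is small in $H^4$ and bounded in $H^6$ for all times.

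The norm $|\!|\!|f|\!|\!|_{5,\mu}$ of \cite{AF20} measures the $n$-th covariant derivative $\boldsymbol\nabla^nf$ of the Sasaki metric of $\ga$ in the frame $Z$, with weight $\jp^{\mu+2(5-n)}$. In this frame the Sasaki connection differs from ours by symbols of order at most two that depend only on $p$. By induction,
\[
\boldsymbol\nabla^nf=Z^nf+\sum_{j<n}O\big(\jp^{2(n-j)}\big)Z^jf .
\]
This relation is triangular, so
\[
|\!|\!|f|\!|\!|_{5,\mu}\simeq\sum_{n\le5}\big\|\jp^{\mu+2(5-n)}Z^nf\big\|_{L^2}.
\]
In particular,
\[
\|f\|_{5,3}+\|f\|_{3,7}\lesssim|\!|\!|f|\!|\!|_{5,3},\qquad|\!|\!|f|\!|\!|_{5,4}\lesssim\|f\|_{5,14}.
\]
So the hypothesis of \cite[Theorem 1]{AF20} implies \eqref{data}. The rates for $N$, $X$ and $\rho$ in that theorem coincide with those in \eqref{rates}. Its exponents for $(g-\ga,\Si)$ and for $f$ exceed $-1$ and $0$ by fixed positive amounts, so they follow from \eqref{rates} for small $\delta$.

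\end{document}
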